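# A one-page proof of the orthogonalization theorem for POVMs

Claude

*Autonomous unpublished manuscript*

**Abstract.** De la Salle proved that a POVM in a von Neumann algebra that is $\varepsilon$-almost orthogonal for a normal state is $9\varepsilon$-close to a projection valued measure in the same algebra. We give a one-page proof that uses only the spectral theorem and convexity, and treats all von Neumann algebras at once. It improves the constant from $9$ to $6$. For tracial states it gives the constant $3$, which we show is optimal.

## 1. Introduction

A *POVM* in a von Neumann algebra $\mathcal M\subset B(\mathcal H)$ is a family $(a_1,\dots,a_n)$ of positive elements of $\mathcal M$ with sum $1$. It is a *PVM* if every $a_i$ is a projection. The projections are then pairwise orthogonal.

**Theorem 1.** *Let $\varphi$ be a normal state on a von Neumann algebra $\mathcal M$, and let $(a_i)$ be a POVM in $\mathcal M$ with $\varphi(\sum_i a_i^2)>1-\varepsilon$. Then there is a PVM $(p_i)$ in $\mathcal M$ such that*
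$$\varphi\Big(\sum_i|a_i-p_i|^2\Big)<6\varepsilon .$$

### Previous results

Finite-dimensional versions are due to Kempe and Vidick [KV, Lemma 19] and to Ji, Natarajan, Vidick, Wright and Yuen [JNVWY, Theorem 5.2], the latter with the bound $100\varepsilon^{1/4}$. De la Salle [dlS, Theorem 1.2] proved Theorem 1 with the bound $9\varepsilon$, and showed that the constant cannot be less than $1$.

To my knowledge, his is the only previous proof of the general theorem, and $9$ is the best previous constant. His is the version used in recent work such as [Lin, Cu]. Alekseev, Liu and Thom [ALT, §3] give a different orthogonalization procedure, which addresses another question about almost invariant projections in matrix algebras.

The proof in [dlS] splits according to the type of $\mathcal M$.

- The finite case uses the center-valued trace, the Krein–Milman theorem and comparison of projections in $M_n(\mathcal M)$. Extreme points are analysed separately in types $\mathrm I_d$ and $\mathrm{II}_1$, with a measurable selection in type $\mathrm I_d$.
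- The semifinite case follows by approximation with finite corners.
- Type III needs a separate construction and a separate estimate.

### What is new

The main contribution is the proof in Section 2. It has no case distinction and uses no type theory, traces, comparison of projections or compactness. It rests on the following inequality, which appears to be new and holds for every POVM, almost orthogonal or not.

**Proposition 2.** *For every POVM $(a_i)$ in $\mathcal M$ and all $\xi_1,\dots,\xi_n\in\mathcal H$,*
$$\sup_{(p_i)\text{ PVM in }\mathcal M}\ \sum_i\|p_i\xi_i\|^2\ \ge\ \sum_i\|a_i\xi_i\|^2 .$$

Theorem 1 follows by taking $\xi_i=(1+a_i)\xi$, where the vector $\xi$ represents $\varphi$. In Section 3, which is not needed for Theorem 1, another choice of vectors gives the optimal constant $3$ for traces.

### Credit for ideas

The plan of first cutting spectra and then correcting the result is that of [JNVWY, dlS]. Averaging over a spectral threshold is a classical device; see Connes [Co]. The renormalization in Lemma 3 is modelled on the way a determinantal measure is conditioned on the presence or absence of one point; see Lyons [Ly]. Lemma 4 is the Russo–Dye theorem [RD], and we reproduce Gardner's short proof [Ga].

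## 2. The proof

**Lemma 3.** *Let $v_1,\dots,v_n\in\mathcal M$ satisfy $\sum_i v_iv_i^*=1$, and let $\eta_1,\dots,\eta_n\in\mathcal H$. Then there are $w_1,\dots,w_n\in\mathcal M$ such that $(w_iw_i^*)$ is a PVM and*
$$\sum_i\|w_i\eta_i\|^2\ge\sum_i\|v_i\eta_i\|^2 .$$

*Proof.* We turn the $v_kv_k^*$ into projections one at a time. Fix $k$ and put $b=v_kv_k^*$. For $0<t<1$, consider the bounded Borel functions on $[0,1]$
$$f_t(s)=s^{-1/2}\,\mathbf 1_{(t,1]}(s),\qquad g_t(s)=(1-s)^{-1/2}\,\mathbf 1_{[0,t]}(s),$$
each understood to be $0$ where its indicator vanishes. Set
$$v_k(t)=f_t(b)\,v_k,\qquad v_i(t)=g_t(b)\,v_i\quad(i\ne k).$$
The new family has three properties.

(a) *The sum is still $1$, and the $k$-th term is now a projection.* Indeed, $\sum_{i\neq k}v_iv_i^*=1-b$, so
$$v_k(t)v_k(t)^*=\mathbf 1_{(t,1]}(b),\qquad \sum_{i\ne k}v_i(t)v_i(t)^*=\mathbf 1_{[0,t]}(b).$$

(b) *Projections already obtained are kept.* Suppose that $i\ne k$ and that $e=v_iv_i^*$ is a projection. From $0\le b\le1-e$ we get $be=0$. Hence $g_t(b)e=g_t(0)e=e$, and $v_i(t)v_i(t)^*=e$.

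(c) *For every $i$, we have $\int_0^1\|v_i(t)\eta_i\|^2\,dt=\|v_i\eta_i\|^2$.* To see this, note that
$$\int_0^1f_t(s)^2\,dt=1\quad(s\neq0),\qquad \int_0^1g_t(s)^2\,dt=1\quad(s\neq1).$$
The excluded points carry no spectral mass. Indeed, $v_k\eta_k\perp\ker b$ because $v_kv_k^*=b$, and $v_i\eta_i\perp\ker(1-b)$ for $i\ne k$ because $v_iv_i^*\le1-b$. So (c) follows from the spectral theorem for $b$ and Fubini's theorem.

By (c), some $t$ satisfies $\sum_i\|v_i(t)\eta_i\|^2\ge\sum_i\|v_i\eta_i\|^2$. Replace $(v_i)$ by this $(v_i(t))$. Doing so for $k=1,\dots,n$ in turn proves the lemma, by (a) and (b). ∎

**Lemma 4** (Russo–Dye). *Every contraction in $\mathcal M$ lies in the norm-closed convex hull $C$ of the unitaries of $\mathcal M$.*

*Proof* (Gardner). An invertible contraction $z$ lies in $C$, because it is the mean of the two unitaries $z|z|^{-1}\big(|z|\pm \mathrm i\sqrt{1-|z|^2}\big)$. If $\|y\|<1$ and $u$ is unitary, then $(u+y)/2$ is an invertible contraction. Hence $x\mapsto(x+y)/2$ maps $C$ into $C$. Its iterates converge to $y$, so $y\in C$. Since $C$ is closed, it also contains every $y$ of norm $1$. ∎

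**Proof of Proposition 2.** Apply Lemma 3 with $v_i=a_i^{1/2}$ and $\eta_i=a_i^{1/2}\xi_i$, and put
$$e_i=w_iw_i^*,\qquad y=\sum_i w_ia_i^{1/2}.$$
The $e_i$ form a PVM and $e_iw_i=w_i$, so $e_iy=w_ia_i^{1/2}$. Thus $y$ is a contraction:
$$y^*y=\sum_i a_i^{1/2}w_i^*w_ia_i^{1/2}\le\sum_i a_i=1 .$$
The function $F(x)=\sum_i\|e_ix\xi_i\|^2$ is convex and norm-continuous on $\mathcal M$. By Lemma 4 and the choice of the $w_i$,
$$\sup_{u\in\mathcal M\text{ unitary}}F(u)\ \ge\ F(y)=\sum_i\|w_i\eta_i\|^2\ \ge\ \sum_i\|a_i\xi_i\|^2 .$$
Finally, $F(u)=\sum_i\|p_i\xi_i\|^2$ for the PVM $p_i=u^*e_iu$. ∎

**Proof of Theorem 1.** Letting $\mathcal M$ act on $\mathcal H\otimes\ell^2$ if necessary, we may assume that $\varphi(x)=\langle x\xi,\xi\rangle$ for a unit vector $\xi$. For every PVM $(p_i)$,
$$(a_i-p_i)^2+(1+a_i)p_i(1+a_i)=2p_i+a_i^2+a_ip_ia_i\le 2p_i+2a_i^2 .$$
Sum over $i$, use $\sum_i p_i=\sum_i a_i$, and apply $\varphi$:
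$$\sum_i\varphi\big((a_i-p_i)^2\big)\le\sum_i\varphi(2a_i+2a_i^2)-\sum_i\|p_i(1+a_i)\xi\|^2 .$$
Proposition 2 with $\xi_i=(1+a_i)\xi$ now gives
$$\inf_{(p_i)}\sum_i\varphi\big((a_i-p_i)^2\big)\le\sum_i\varphi\big(2a_i+2a_i^2-a_i^2(1+a_i)^2\big).$$
For $0\le s\le1$,
$$2s+2s^2-s^2(1+s)^2=(1+s)(2+s)(s-s^2)\le6(s-s^2).$$
So the infimum is at most $6\sum_i\varphi(a_i-a_i^2)<6\varepsilon$. ∎

The Hilbert space form [dlS, Theorem 1.1] follows with $6\varepsilon$ in place of $9\varepsilon$. Take $\mathcal M=\{a_1,\dots,a_n\}''$, the given vector state, and $\mathcal H_i=p_i\mathcal H$. An operator that commutes with all the $a_i$ commutes with $\mathcal M$, and so preserves each $\mathcal H_i$.

## 3. Complement: the optimal constant for traces

**Theorem 5.** *If $\varphi$ is tracial, Theorem 1 holds with $3\varepsilon$ in place of $6\varepsilon$. The constant $3$ cannot be lowered, even for normalized traces on matrix algebras.*

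*Proof. Upper bound.* Apply Proposition 2 with $\xi_i=a_i^{1/2}\xi$. By traciality, $\|p_i\xi_i\|^2=\varphi(a_ip_i)=\varphi(p_ia_i)$, so
$$\sup_{(p_i)}\sum_i\varphi(a_ip_i)\ge\sum_i\varphi(a_i^3).$$
Since $s+s^2-2s^3=(1+2s)(s-s^2)$, it follows that
$$\inf_{(p_i)}\sum_i\varphi\big((a_i-p_i)^2\big)\le\sum_i\varphi(a_i+a_i^2-2a_i^3)\le3\sum_i\varphi(a_i-a_i^2)<3\varepsilon .$$

*Optimality.* Let $n=d+1$, and let $\mathcal H\subset\mathbb C^n$ be the $d$-dimensional space of vectors whose coordinates sum to $0$. Take $\mathcal M=B(\mathcal H)$ and $\varphi=\operatorname{Tr}/d$. Let $x_i$ be the orthogonal projection of the $i$-th standard basis vector onto $\mathcal H$, and put $a_i=x_ix_i^*$. Then $(a_i)$ is a POVM and $\|x_i\|^2=1-1/n$, so
$$\varphi\Big(\sum_i a_i^2\Big)=1-\frac1n .$$

Let $(p_i)$ be any PVM on $\mathcal H$. Since $n>d$, some $p_j$ is zero. The operator $S=1-a_j=\sum_{i\ne j}a_i$ has eigenvalues $1,\dots,1,1/n$. Put
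$$r=\operatorname{Tr}S^{1/2}=d-1+n^{-1/2}.$$
The $d$ positive operators $S^{-1/4}a_iS^{-1/4}$, for $i\ne j$, sum to $S^{1/2}$. They have equal traces, by symmetry under the permutations fixing $j$. Each therefore has trace $r/d$, and hence norm at most $r/d$. This gives $a_i\le(r/d)S^{1/2}$ for $i\ne j$, and so $\sum_i\varphi(a_ip_i)\le r^2/d^2$. Consequently
$$\sum_i\varphi\big((a_i-p_i)^2\big)\ \ge\ 2-\frac1n-\frac{2r^2}{d^2}=\frac{3+o(1)}{n}\qquad(n\to\infty).$$
Every $\varepsilon>1/n$ satisfies the hypothesis of Theorem 1, so no constant below $3$ works for all $n$. ∎

For general normal states the optimal constant thus lies between $3$ and $6$. We do not determine it.
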